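\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{mathpazo,parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\pr}{\mathbb P}
\newcommand{\ev}{\mathbb E}
\newcommand{\ent}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\op}{op}

\title{The sharp excess of cycles in random cycle-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

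\begin{document}
\maketitle

\begin{abstract}
A random permutation of $d$ elements has $H_d=1+1/2+\dots+1/d$ cycles in expectation. We prove that a uniformly random cycle-factor of any directed $d$-regular graph on $n$ vertices has at most
\[
 \frac nd\left(H_d+\frac{1/\e+o(1)}{\log\log d}\right)
\]
cycles in expectation, and that the constant $1/\e$ is best possible. This sharpens the bound $\cO((n\log d)/d)$ of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser. It also determines asymptotically how far a regular graph can exceed a disjoint union of cliques, which answers a question of Gajjala. The proof combines entropy with lower bounds on permanents that come from stable polynomials.
\end{abstract}

\section{Introduction}

The expected number of cycles of a random permutation of $d$ elements is the harmonic number $H_d$. We study how large this expectation can be when there are $n$ elements and each has only $d$ permitted images. Our directed graphs may contain loops and cycles of length two, but not parallel edges, and they are \emph{$d$-regular} if all in-degrees and out-degrees equal $d$. A \emph{cycle-factor} is a permutation $\sigma$ of the vertices such that every $(v,\sigma(v))$ is an edge. We write $\cyc(\sigma)$ for its number of cycles.

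For a disjoint union of complete directed graphs with loops, a uniformly random cycle-factor satisfies $\ev\cyc(\sigma)=(n/d)H_d$. Improving a bound of Vishnoi \cite{Vis}, Christoph, Dragani\'c, Gir\~ao, Hurley, Michel, and M\"uyesser \cite{CDG} showed that $\ev\cyc(\sigma)\le 4(n/d)(\log d+1)$ in every directed $d$-regular graph, and conjectured that $4$ can be replaced by $1+o(1)$. Gajjala \cite{Gaj} found that cliques are not exactly extremal: his examples achieve $(n/d)(H_d+(3+o(1))/d^2)$. He asked how large the excess over cliques can be. We determine it asymptotically.

\begin{theorem}\label{thm:main}
A uniformly random cycle-factor $\sigma$ of a directed $d$-regular graph on $n$ vertices satisfies
\[
 \ev\cyc(\sigma)\le\frac nd\left(H_d+\frac{1/\e+o(1)}{\log\log d}\right),
\]
where $o(1)$ depends only on $d$ and tends to $0$ as $d\to\infty$. Conversely, for every large $d$ and all sufficiently large multiples $n$ of $d$, some directed $d$-regular graph on $n$ vertices attains this bound, up to the $o(1)$ term.
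\end{theorem}

In particular, the conjectured leading constant is correct. The number $1/\e$ appears in both halves of the proof as the maximum of $x\log(1/x)$.

The term of order $1/\log\log d$ is caused by fixed points. Without loops, and so for undirected graphs with every edge directed both ways, we get a smaller error.

\begin{theorem}\label{thm:loopless}
If the graph has no loops, then $\ev\cyc(\sigma)\le (n/d)\bigl(H_d-1+\cO((\log d)^{-1/300})\bigr)$.
\end{theorem}

Disjoint copies of $K_{d+1}$ show that the term $H_d-1$ is optimal. Gajjala also asked about the structure of nearly extremal graphs. Our argument shows that they are close to unions of cliques.

\begin{theorem}\label{thm:stability}
If $d$ is large and $\ev\cyc(\sigma)\ge(n/d)(H_d-x)$ for some $x\ge1/\log\log d$, then adding and deleting $\cO(xnd/\log d)$ edges turns the graph into a disjoint union of complete directed graphs with loops.
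\end{theorem}

Section~\ref{sec:prelim} collects facts about entropy and permanents. Section~\ref{sec:reveal} outlines the proof of the upper bound and analyses the random process behind it. In Section~\ref{sec:blocks} we find the approximate cliques, and in Section~\ref{sec:count} we reduce the problem to fixed points and deduce Theorems~\ref{thm:loopless} and~\ref{thm:stability}. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:fixed} and~\ref{sec:construction}. Section~\ref{sec:open} contains open problems.

\section{Entropy and permanents}\label{sec:prelim}

\textbf{Notation.} Throughout, $G$ is a directed $d$-regular graph on a set $V$ of $n$ vertices, $d$ is large, and $k:=n/d$. Implicit constants are absolute and logarithms are natural. Let $A$ be the adjacency matrix divided by $d$, and let $A(S,T)$ be the sum of its entries in $S\times T$. Put $\partial(S):=A(S,V\setminus S)=A(V\setminus S,S)$. A \emph{boundary edge} of $S$ has exactly one endpoint in $S$, so there are $2d\,\partial(S)$ of them. We write $\fix(S)$ for the number of fixed points of $\sigma$ in $S$, and $x_+:=\max(x,0)$.

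We denote entropy by $\ent$ and relative entropy by $\KL(p\|q)$. The latter is jointly convex, and is at least $\sum(\sqrt p-\sqrt q)^2$ and at least the squared total variation distance. Gibbs' inequality states that $\ent(X)+\ev f(X)\le\log\sum_x \e^{f(x)}$. It implies that $\ent(X)\le1+\log(1+\ev X)$ if $X$ is a non-negative integer, and that for $0\le g\le1$ and $\lambda>1$ the means of $g$ under $p$ and $q$ satisfy
\begin{equation}\label{eq:gibbs}
 p(g)\le\frac{\lambda q(g)+\KL(p\|q)}{\log\lambda}.
\end{equation}

By Br\`egman's inequality \cite{Bre}, a bipartite graph with $N$ vertices on each side and degrees at most $d$ has at most $(d!)^{N/d}$ perfect matchings. We use the Van der Waerden inequality \cite{Ego,Fal} in the following form, which is Gurvits's capacity version \cite{Gur} combined with the AM--GM inequality.

\begin{theorem}\label{thm:vdw}
Consider a bipartite multigraph with $N$ vertices on each side, edge weights $w_e\ge0$, and a fractional perfect matching $(x_e)$. The total weight of its perfect matchings is at least $(N!/N^N)\prod_e(w_e/x_e)^{x_e}$.
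\end{theorem}

Apply this to the matrix with $j$ rows equal to $(z_1,\dots,z_N)$ and $N-j$ rows of ones. Since $\binom Nj(j/N)^j(1-j/N)^{N-j}\ge\e^{-j}$, the $j$th elementary symmetric polynomial satisfies
\begin{equation}\label{eq:elementary}
 e_j(z)\ge\e^{-j}\prod_u(z_u/p_u)^{p_u}\qquad\text{whenever }z\ge0,\ p\in[0,1]^N,\ \sum_u p_u=j.
\end{equation}

A polynomial is \emph{stable} if it is zero or has no root with all coordinates in the open upper half-plane. The next result is due to Anari and Oveis Gharan \cite[Theorem 1.1]{AO}.

\begin{theorem}\label{thm:ao}
Let $p=\sum_Ip_Iy^I$ and $q=\sum_Iq_Iy^I$ be multilinear stable polynomials in $N$ variables with non-negative coefficients. For every $\alpha\in[0,1]^N$,
\[
 \sum_Ip_Iq_I\ge\prod_i\alpha_i^{\alpha_i}(1-\alpha_i)^{1-\alpha_i}\cdot\inf_{y>0}\frac{p(y)}{y^\alpha}\cdot\inf_{y>0}\frac{q(y)}{y^\alpha}.
\]
\end{theorem}

We use it to glue together counts for the parts of a partition, in the spirit of the Bethe lower bounds of Straszak and Vishnoi \cite{SV}. An \emph{$S$-factor} is a set $M$ of edges meeting $S$ in which every vertex of $S$ has in-degree and out-degree one. Given weights $w_e\ge0$ on $E(G)$ and numbers $x_e\in[0,1]$ on the boundary edges of $S$, define
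\[
 \capa(S):=\inf_{z>0}\Bigl(\sum_M\ \prod_{e\in M\text{ inside }S}w_e\prod_{e\in M\text{ boundary}}z_e\Bigr)\Big/\prod_{e\text{ boundary}}z_e^{x_e}.
\]

\begin{lemma}\label{lem:glue}
For every partition of $V$ and all numbers $x_e\in[0,1]$ on the edges between its parts,
\[
 \log\per(w)\ge\sum_{\text{parts }S}\log\capa(S)+\sum_e x_e\log(w_ex_e/\e).
\]
\end{lemma}

\begin{proof}
Take two variables $y_e,y_e'$ for every edge. For a part $S$, the polynomial
\[
 \prod_{v\in S}\Bigl(\sum_{e\text{ out of }v}y_e\Bigr)\Bigl(\sum_{e\text{ into }v}\ \prod_{f\text{ into }v,\,f\ne e}y_f'\Bigr)
\]
is a product of elementary symmetric polynomials and so is stable. For each edge $e$ inside $S$, substitute $y_e=w_ey_e'$ and extract the linear coefficient in $y_e'$. This preserves stability. The resulting polynomial $p_S$ is the weighted sum over $S$-factors $M$ of the product of $y_e$ over the leaving edges in $M$ and of $y_e'$ over the entering edges not in $M$.

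Apply Theorem~\ref{thm:ao} to $p=\prod_Sp_S$ and $q=\prod_e(w_ey_e+y_e')$, where $e$ ranges over the edges between parts, with exponent $x_e$ for $y_e$ and $1-x_e$ for $y'_e$. The left-hand side is $\per(w)$. With $b_e:=x_e^{x_e}(1-x_e)^{1-x_e}\ge(x_e/\e)^{x_e}$, the three factors on the right are $\prod b_e^2$, $\prod\capa(S)$, and $\prod w_e^{x_e}/b_e$.
\end{proof}

Suppose now that $x_e\ge0$ is defined on all edges meeting $S$, with sum $1$ both into and out of each vertex of $S$. Let $x(S)$ be its sum over the edges leaving $S$, and set
\[
 \Theta(S):=-\sum_{e\text{ inside }S}x_e\log(dx_e)-\sum_{e\text{ boundary}}x_e\log x_e-|S|+x(S).
\]
If $S$ is partitioned into sets $T$, then comparing the terms of each edge shows that
\begin{equation}\label{eq:additive}
 \Theta(S)=\sum_T\Theta(T)+\sum_{e\text{ between the sets }T}x_e\log\frac{x_e}{\e d}.
\end{equation}

\begin{lemma}\label{lem:part}
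If $w=A$ inside $S\neq\emptyset$, then $\log\capa(S)\ge\Theta(S)+\log\bigl(\sqrt{|S|}/(3+3x(S))\bigr)$.
\end{lemma}

\begin{proof}
Let $x:=x(S)$ and $D:=\lfloor x\rfloor+1$. Add $D$ new rows and $D$ new columns to the restriction of $A$ to $S$. For each leaving edge $e$, join its tail to every new column by an edge of weight $z_e$ and fractional value $x_e/D$. Treat entering edges symmetrically. Join new rows to new columns with weight $D-x$ and fractional value $(D-x)/D^2$.

An $S$-factor with $j\le D$ leaving edges is now counted with multiplicity $D!^2(D-x)^{D-j}/(D-j)!\le D!^2\e^{D-x}$. Theorem~\ref{thm:vdw} and Stirling's formula therefore give
\[
 \capa(S)\ge\e^{\Theta(S)}\sqrt{2\pi|S|}\,\bigl(D^D\e^{-D}/D!\bigr)^2\ge\e^{\Theta(S)}\sqrt{2\pi|S|}/(\e^2D).\qedhere
\]
\end{proof}

\section{Revealing a random cycle-factor}\label{sec:reveal}

As in \cite{CDG}, which builds on Radhakrishnan's proof \cite{Rad} of Br\`egman's inequality, we reveal $\sigma$ in a random order and record the total loss $\Delta$ in entropy. If every edge were uniform among the available ones, the expected number of cycles would be $kH_d-\Gamma$, where $\Gamma$ accounts for the steps at which $G$ does not contain the edge that would close a cycle. We show that $\Gamma$ controls both the distance of $G$ from a union of cliques and the loss $\Delta$. It then turns out that the loss can only be converted efficiently into fixed points, at a price of about $\log\log d$ each. Finally, we reroute a small proportion of these fixed points through the cliques and show that each clique can pay at most $1/\e$ towards this price.

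The \emph{deficiency} of an arbitrary random cycle-factor $\sigma$ is $\Delta:=k\log(d!)-\ent(\sigma)$. If $Y$ is a function of $\sigma$, then conditioning on $Y$ increases the deficiency by $\ent(Y)$ on average. For uniform $\sigma$, Theorem~\ref{thm:vdw} gives $\Delta=\cO(k\log d)$.

Give the vertices independent uniform labels $\tau_u\in[0,1]$, and let time $t$ run from $1$ down to $0$. \emph{We always write $s:=td$.} At time $t$, the edge $(u,\sigma(u))$ has been revealed unless $u$ lies in $R_t:=\{u:\tau_u\le t\}$. The revealed edges partition $V$ into cycles and paths, called \emph{$t$-paths}, which may be single vertices. Each $u\in R_t$ ends a $t$-path, whose first vertex we denote by $\pi_t(u)$. This path is \emph{open} if $(u,\pi_t(u))\notin E(G)$. Let $G_t$ be the bipartite graph of edges from $R_t$ to a copy of $\sigma(R_t)$. The neighbours of $u$ in $G_t$ are \emph{available}, and $a_t(u)$ is their number. We omit the subscript when $t=\tau_u$.

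Let $p_u$ be the law of $\sigma(u)$ given the labels and the edges revealed earlier, let $q_u$ be uniform on the available neighbours, and let $\ell_u:=\KL(p_u\|q_u)=\log a(u)-\ent(p_u)$. Given $\sigma$, the number $a(u)$ is uniform in $\{1,\dots,d\}$. Hence the chain rule, and symmetry among the out-neighbours other than $\sigma(u)$, give
\begin{equation}\label{eq:basic}
 \sum_u\ev\ell_u=\Delta,\qquad \ev q_u(v)=\frac{1-\gamma}d+\gamma\,\pr(\sigma(u)=v)\quad\text{for }v\in N^+(u),
\end{equation}
where $\gamma:=(H_d-1)/(d-1)$. For a function $f(t,u)$ that may also depend on $\sigma$ and $R_t$, we have
\begin{equation}\label{eq:integral}
 \ev\sum_uf(\tau_u,u)=\int_0^d\ev\sum_{u\in R_t}f(t,u)\,\frac{\mathrm ds}s.
\end{equation}
Given $\sigma$ and $u\in R_t$, the variable $a_t(u)-1$ has law $\mathrm{Bin}(d-1,t)$. So $u$ is \emph{typical}, meaning that $s/2\le a_t(u)\le2s$, except with probability $\cO(\e^{-s/10})$. Define
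\[
 \Gamma:=\ev\sum_u\frac{\ind_{(u,\pi(u))\notin E(G)}}{a(u)}=kH_d-\ev\sum_uq_u(\pi(u)).
\]
By \eqref{eq:integral}, the expected number $\op(t)$ of open $t$-paths satisfies
\begin{equation}\label{eq:open}
 \int_{s_0}^d\op(t)\,\frac{\mathrm ds}{s^2}\le2\Gamma+\cO(k\e^{-s_0/10})\qquad\text{for }1\le s_0\le d.
\end{equation}

We need three consequences of a bound on the deficiency. The first concerns rare configurations.

\begin{lemma}\label{lem:rare}
Let $\sigma$ be uniform on some set of cycle-factors. Let $\mathcal F$ be a family of non-empty edge sets, of \emph{weight} $w:=\sum_{F\in\mathcal F}(\e/d)^{|F|}$, and let $N$ be the largest number of disjoint members of $\mathcal F$ contained in $\sigma$. For $\lambda\ge1$,
\[
 \ev N\le\log_2\ev2^N\le\frac{\Delta+\lambda w}{\log(1+\lambda)}.
\]
\end{lemma}

\begin{proof}
Br\`egman's inequality gives $\pr(F\subseteq\sigma)\le\e^\Delta(d!)^{-|F|/d}\le\e^\Delta(\e/d)^{|F|}$ for every edge set $F$. Summing over collections of disjoint members yields $\ev(1+\lambda)^N\le\e^{\Delta+\lambda w}$. Now use Jensen's inequality.
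\end{proof}

The second says that short segments of $\sigma$ resemble random walks. Let $M_t:=\sum_{j\ge0}t(1-t)^jA^j$.

\begin{lemma}\label{lem:walk}
For every random cycle-factor $\sigma$, every $g:V^2\to[0,2]$, and $0<t\le1$,
\begin{align}
 \ev\sum_ug(u,\sigma(u))&\le2\sum_{u,v}A(u,v)g(u,v)+\cO(\Delta+k),\label{eq:walk1}\\
 \ev\sum_{u\in R_t}g(\pi_t(u),u)&\ge\frac t2\sum_{v,u}M_t(v,u)g(v,u)-\cO(t^{-2}(\Delta+k)).\label{eq:walk2}
\end{align}
\end{lemma}

\begin{proof}
For a walk $\omega$ with $j$ edges, let $\nu_j(\omega):=d^{-j}$. Let $\mu_j(\omega):=\pr(\omega\subseteq\sigma)$ if $\omega$ is a path, and $\mu_j(\omega):=0$ otherwise. We claim that
\[
 \|\sqrt{\mu_j}-\sqrt{\nu_j}\|_2^2=\cO(j^3(\Delta+k)).
\]
This implies both bounds, because $x\le2y+2(\sqrt x-\sqrt y)^2$ and a path of $\sigma$ with $j$ edges is a $t$-path with probability at least $t^2(1-t)^j$.

The claim is trivial for $j=0$ and for $j\ge d^{1/3}$. Otherwise, fix $0\le i<j$. For a path $\omega$ with $i$ edges ending at $u$, let $E_\omega$ be the event that $1/(2j)\le\tau_u\le1/j$ and that $\omega$ consists of edges revealed before time $\tau_u$. Given any $\sigma\supseteq\omega$, it has probability $r:=\int_{1/(2j)}^{1/j}(1-t)^i\,\mathrm dt\ge1/(2\e j)$. If $\omega v$ is a path, then $\mu_{i+1}(\omega v)=\ev[\ind_{E_\omega}p_u(v)]/r$. Define $\mu'(\omega v)$ in the same way with $q_u$ in place of $p_u$, and let $\mu'$ vanish on other walks. For fixed $u$ the events $E_\omega$ are disjoint, so convexity gives $\|\sqrt{\mu_{i+1}}-\sqrt{\mu'}\|_2^2\le\Delta/r$.

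Condition on $\sigma$, $E_\omega$, and $\tau_u$. Apart from $\sigma(u)$ and the $i$ heads of the edges of $\omega$, the out-neighbours of $u$ are available independently with probability $\tau_u$. Thus $q_u(\sigma(u))$ has mean $\cO(j/d)$, and by symmetry $q_u(v)$ has mean at least $(1-\cO(j/d))/d$ for every out-neighbour $v$ outside $\omega$. Since also $\sum_v\mu'(\omega v)\le\mu_i(\omega)$, the $\ell_1$-distance from $\mu'$ to the function $\omega v\mapsto\mu_i(\omega)/d$ is $\cO(jk)$. The square root of this function is therefore at squared distance $\cO(j(\Delta+k))$ from $\sqrt{\mu_{i+1}}$. Appending uniform random steps preserves this distance, so the triangle inequality over $0\le i<j$ proves the claim.
\end{proof}

The third says that $G_t$ rarely tells us where a $t$-path starts. Let $Q_t(v,u):=\pr(\pi_t(u)=v\mid R_t,\sigma(R_t))$. A $t$-path from $v$ to $u\ne v$ is \emph{predictable} if $Q_t(v,u)>s^{-0.95}$.

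\begin{lemma}\label{lem:predictable}
For $s\ge1$, the expected number of predictable $t$-paths is at most $\Delta+\cO(ks^{0.97})$.
\end{lemma}

\begin{proof}
Run the process with the labels $\tau_u':=\tau_u-t\bmod1$, and let $a'(x)$ be the corresponding number of available neighbours. The edges out of $R_t$ are revealed first, after which $Q_t$ is known. Each $v$ has at most $s^{0.95}$ \emph{partners} $u$ with $Q_t(v,u)>s^{-0.95}$. Call the paths formed by the revealed edges out of $V\setminus R_t$ \emph{fragments}.

The edge $(x,\sigma(x))$ can complete a predictable $t$-path only if the fragment ending at $x$ starts at some $v\in\sigma(R_t)$, an event we call $E_x$, and $\sigma(x)$ starts a fragment ending at a partner of $v$. By \eqref{eq:gibbs} with $\lambda=\e$, the expectation in question is at most $\Delta+\e s^{0.95}\sum_x\ev[\ind_{E_x}/a'(x)]$. Given $\sigma$ and $\tau_x'=y\le1-t$, the event $E_x$ requires that, going backwards from $x$ along $\sigma$, we meet a label above $1-t$ before a label at most $y$. This has probability at most $t/(t+y)$. Discarding atypical vertices, the sum is at most
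\[
 \cO(k)+n\int_{1/d}^1\frac{2}{yd}\cdot\frac t{t+y}\,\mathrm dy=\cO(k\log(2s)).\qedhere
\]
\end{proof}

\section{Approximate cliques}\label{sec:blocks}

From now on $\sigma$ is a uniformly random cycle-factor. We will obtain sets with small boundary by rounding functions of small energy $\mathcal E(h):=\langle h,(I-A)h\rangle=\frac12\sum_{u,v} A(u,v)(h(u)-h(v))^2$.

\begin{lemma}\label{lem:round}
Let $h:V\to[0,1]$ and $T\subseteq V$ satisfy $\|h-\ind_T\|_1\le d/20$. Then $S:=\{h>1/2\}$ satisfies $|S\triangle T|\le2\|h-\ind_T\|_1$ and $\partial(S)\le200\,\mathcal E(h)$.
\end{lemma}

\begin{proof}
The first bound is clear. At most $d/2$ vertices have $0.1\le h\le0.9$. So if $1/2<h(u)<3/4$, the edges out of $u$ contribute at least $0.15^2/4>1/200$ to $\mathcal E(h)$ and at most $1$ to $\partial(S)$. If $h(u)\ge3/4$, each edge from $u$ to $V\setminus S$ contributes at least $1/(32d)$ to $\mathcal E(h)$ and $1/d$ to $\partial(S)$.
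\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\varepsilon:=\Gamma/(k\log d)+d^{-0.1}$. There are disjoint sets $C_1,\dots,C_m$, called \emph{blocks}, such that, with $c_i:=\partial(C_i)$ and $E^*:=E(G)\triangle\bigcup_i(C_i\times C_i)$,
\begin{enumerate}[(a)]
\item $c_i\le400d^{0.9}$ and $d-800d^{0.9}\le|C_i|\le2d$;
\item $\partial(S)\ge c_i$ whenever $|S\triangle C_i|\le d/5$;
\item $m\ge(1-\cO(\varepsilon))k$, $\sum_i\bigl||C_i|-d\bigr|=\cO(\varepsilon n)$, and $|E^*|=\cO(\varepsilon nd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:open}, some $t\in[d^{-0.2},d^{-0.1}]$ has $\op(t)=\cO(\varepsilon tn)$. Then \eqref{eq:walk2} gives $\sum_v\sum_{u\notin N^-(v)}M_t(v,u)=\cO(\varepsilon n)$. Let $h_v$ be row $v$ of $dM_tA$. Its entries lie in $[0,1]$ and sum to $d$. Since $M_tA-M_t=t(M_tA-I)$, the numbers $\varepsilon_v:=\|h_v-\ind_{N^-(v)}\|_1/d$ sum to $\cO(\varepsilon n)$, and $\mathcal E(h_v)\le\|h_v-h_vA\|_1\le2td$.

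Put $b:=400d^{0.9}$. For each $v$ with $\varepsilon_v\le1/100$, Lemma~\ref{lem:round} gives a set $S_v$ with $\partial(S_v)\le b$ and $|S_v\triangle N^-(v)|\le2\varepsilon_vd$. Among the sets $C$ with $|C\triangle S_v|\le d/4$, let $C(v)$ minimise $(\partial(C),|C|)$ lexicographically. Every set $S$ satisfies $|S|(d-|S|)\le d\,\partial(S)$, and hence
\[
 |S|\le2\partial(S)\quad\text{or}\quad|S|\ge d-2\partial(S).
\]
As $\partial(C(v)\triangle S_v)\le2b$, we get $|C(v)\triangle S_v|\le4b$. So $|C(v)|\le1.03d$, the set $C(v)$ satisfies (a), and it is lexicographically optimal among all sets within distance $d/5$ of it, which gives (b).

Let $C,C'$ be two of these sets, so that $\partial(C\cap C')\le2b$. If $|C\cap C'|\le4b$, then optimality and $\partial(C\setminus C')+\partial(C'\setminus C)\le\partial(C)+\partial(C')$ force $C\cap C'=\emptyset$. Otherwise $|C\cap C'|\ge d-4b$, and optimality and $\partial(C\cap C')+\partial(C\cup C')\le\partial(C)+\partial(C')$ force $C=C'$. We take the distinct sets $C(v)$ as blocks. As $d|C|$ edges start in a block $C$,
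\[
 md\ge\sum_{v:\,\varepsilon_v\le1/100}\frac{|N^-(v)\cap C(v)|}{|C(v)|}\ge n-\cO(\varepsilon n).
\]
Together with (a), this shows that $\sum_i||C_i|-d|$ and the number of vertices outside the blocks are $\cO(\varepsilon n)$. The bound on $|E^*|$ follows because $C_i$ spans $d|C_i|-dc_i$ edges.
\end{proof}

Next we show that boundary edges make cycles merge, which $\Gamma$ detects. Let $X_i$ be the number of boundary edges of $C_i$ in $\sigma$, and let $X_i(t)$ count those not yet revealed at time $t$. A $t$-path \emph{crosses} $C_i$ if exactly one of its two ends is in $C_i$. Let $D_i(t)$ be the number of these paths, and put
\[
 \Psi_i(t):=(D_i(t)-X_i(t))_+,\qquad N_i:=2+X_i^2/d,\qquad\Phi_i(t):=\log(1+\Psi_i(t)/N_i).
\]
Also let $\Lambda:=\sum_i\log(1+c_i)$ and $\kappa:=\sqrt{\log\log d}$. Applying \eqref{eq:walk1} to the blocks with $\ev X_i>4c_i$ shows that
\begin{equation}\label{eq:X}
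 \sum_i(\ev X_i-4c_i)_+=\cO(\Delta+k).
\end{equation}
In particular, $\sum_i\ev X_i=\cO(kd^{0.9})$. An edge lies in $G_t$ with probability $t$ if it is in $\sigma$ and $t^2$ otherwise. So for $s\ge1$,
\begin{equation}\label{eq:boundary}
 \ev(\text{number of boundary edges of blocks in }G_t)=\cO(s^2kd^{-0.1}).
\end{equation}
These definitions, the bounds \eqref{eq:X} and \eqref{eq:boundary}, and the next lemma apply to any family of at most $2k$ disjoint sets with $\partial\le400d^{0.9}$.

\begin{lemma}\label{lem:potential}
For every $t_0\ge2\kappa/d$, we have $\ev\sum_i\Phi_i(t_0)=\cO\bigl(\kappa\Gamma+(k+\Delta+\Lambda)/\log\kappa\bigr)$.
\end{lemma}

\begin{proof}
A path crosses at most two blocks, and a crossing path that is not open is closed by a boundary edge in $G_t$. By \eqref{eq:open} and \eqref{eq:boundary}, some $t_*\in[\kappa/d,2\kappa/d]$ therefore satisfies
\[
 \ev\sum_i\Phi_i(t_*)\le\ev\sum_iD_i(t_*)=\cO(\kappa\Gamma+k/\kappa).
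\]
Moreover, by \eqref{eq:boundary} the expected number of crossing $t$-paths that are neither open nor predictable is $\cO(s^{1.05}kd^{-0.1})$. So \eqref{eq:open} and Lemma~\ref{lem:predictable} give
\begin{equation}\label{eq:crossing}
 \int_\kappa^d\ev\sum_iD_i(t)\,\frac{\mathrm ds}{s^2}=\cO(\Gamma+\kappa^{-0.03}(k+\Delta)).
\end{equation}

It remains to bound the total decrease of the $\Phi_i$ before time $t_*$. Revealing a boundary edge of $C_i$ lowers $X_i(t)$ by one and $D_i(t)$ by at most one. Any other edge changes $D_i(t)$ only if it joins two paths crossing $C_i$. In that case $D_i(t)$ drops by two, and $\Phi_i$ drops by at most $4/(N_i+\Psi_i)$. Let $g_u(v)\in[0,1]$ be the sum of $1/(N_i+\Psi_i)$ over those $i$ for which, at time $\tau_u$, both the path ending at $u$ and the path starting at $v$ cross $C_i$.

If we condition on $(X_1,\dots,X_m)$, then $g_u$ is known before $\sigma(u)$ is revealed. By \eqref{eq:X}, this vector has entropy at most $\sum_i(1+\log(1+\ev X_i))=\cO(k+\Delta+\Lambda)$. By \eqref{eq:gibbs} with $\lambda=\kappa^{0.01}$, the expected total decrease is
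\[
 \cO\Bigl(\kappa^{0.01}\,\ev\sum_{u:\,\tau_u\ge\kappa/d}q_u(g_u)+\frac{k+\Delta+\Lambda}{\log\kappa}\Bigr).
\]
By \eqref{eq:integral}, the expectation here is at most
\[
 \cO(k\e^{-\kappa/10})+2\int_\kappa^d\ev\sum_i\frac{D_i(t)^2}{N_i+\Psi_i(t)}\,\frac{\mathrm ds}{s^2}.
\]
Distinguishing whether $D_i(t)\ge2X_i(t)$, we bound each fraction by $2D_i(t)+4X_i(t)^2/N_i$. The first term is handled by \eqref{eq:crossing}. Given $\sigma$, the mean of $X_i(t)^2$ is at most $t^2X_i^2+tX_i$, so the second term contributes
\[
 \cO\Bigl(\frac{X_i^2+X_i\log d}{dN_i}\Bigr)=\cO\Bigl(\frac{1+\log(1+X_i)}{\log d}\Bigr).
\]
The expected sum of this over $i$ is $\cO((k+\Delta+\Lambda)/\log d)$.
\end{proof}

\begin{proposition}\label{prop:deficiency}
We have $\Delta+\Lambda=\cO(k+\kappa\Gamma)$. Moreover, there is a set $I=I(\sigma)$ of indices such that
\[
 \ev\sum_{i\in I}c_i=\cO(k+\Delta),\qquad\ev\sum_{i\notin I}\log(1+c_i)=\cO(\kappa\Gamma)+o(k),
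\]
and we have $\ev\sum_i(X_i-10c_i)_+=\cO(k+\Delta)$.
\end{proposition}

\begin{proof}
Let $t:=1/20000$ and $h:=M_t\ind_{C_i}$. Then $\|h-\ind_{C_i}\|_1\le\sum_jt(1-t)^j\cdot2jc_i\le d/20$. Since $(1-t)(I-A)h=t(\ind_{C_i}-h)$, Lemma~\ref{lem:round} and Lemma~\ref{lem:blocks}(b) give $c_i\le200\,\mathcal E(h)\le400t\|h-\ind_{C_i}\|_1$. Hence, when \eqref{eq:walk2} is applied to $D_i(t)$, its main term $(t/2)\|h-\ind_{C_i}\|_1$ is at least $c_i/800$.

Let $I_1:=\{i:X_i>10c_i\}$, let $I_2:=\{i:\ev(D_i(t)\mid\sigma)<c_i/1000\}$, and let $I:=I_1\cup I_2$. Condition on $(I_1,I_2)$, which has entropy $\cO(k)$, and apply \eqref{eq:walk1} to the blocks in $I_1$ and \eqref{eq:walk2} to those in $I_2$. This gives $\ev\sum_{I_1}X_i=\cO(k+\Delta)$ and $\ev\sum_{I_2}c_i=\cO(k+\Delta)$, which proves the two bounds of this order.

If $i\notin I$, then $\ev(\Psi_i(t)\mid\sigma)\ge c_i/1000-tX_i\ge c_i/2000$, while $\Psi_i(t)\le X_i\le10c_i$. By concavity,
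\[
 \ev(\Phi_i(t)\mid\sigma)\ge\frac1{20000}\log\Bigl(1+\frac{10c_i}{2+100c_i^2/d}\Bigr)=\Omega(\log(1+c_i)),
\]
where for $c_i\ge\sqrt d$ we use $c_i\le400d^{0.9}$. Thus $\ev\sum_{i\notin I}\log(1+c_i)$ obeys the bound of Lemma~\ref{lem:potential}. Using $\log(1+c_i)\le\sqrt{c_i}$ for $i\in I$, we get
\[
 \Lambda=\cO\bigl(\kappa\Gamma+\sqrt{k(k+\Delta)}\bigr)+o(k+\Delta+\Lambda).
\]

Now apply Lemmas~\ref{lem:glue} and~\ref{lem:part} and \eqref{eq:additive}, with $x=w=A$, to the partition into the blocks and the remaining vertices. The last part has $\partial\le\sum_ic_i$, so $\log\per(A)\ge-n+(m/2)\log d-2\Lambda-\cO(k)$. As $d!\le\e\sqrt d\,(d/\e)^d$, it follows that
\[
 \Delta\le\tfrac12(k-m)\log d+2\Lambda+\cO(k)\le2\Lambda+\cO(k+\Gamma).
\]
The last two displays imply $\Delta+\Lambda=\cO(k+\kappa\Gamma)$, and the remaining bound follows.
\end{proof}

\section{Expected number of cycles}\label{sec:count}

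Write $\Xi:=k+\kappa\Gamma$, so that $k+\Gamma+\Delta=\cO(\Xi)$. Given the edges revealed by time $t$, the rest of $\sigma$ is a uniform perfect matching of $G_t$. So at time $t=\tau_u$, the laws $p_u$ and $q_u$ are functions $p_{t,u}$ and $q_{t,u}$ of $G_t$ alone. We first show that little entropy is lost late in the process. Let $\cL(t):=\ev\sum_{u\in R_t}\ell_u$.

\begin{lemma}\label{lem:late}
For $s_1:=\exp(\sqrt{\log d})$, we have $\cL(s_1/d)=\cO(\Xi/\sqrt{\log d})$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:integral}, some $s\in[s_1,s_1^2]$ satisfies $\ev\sum_{u\in R_t}(\log a_t(u)-\ent(p_{t,u}))\le\Delta/\log s_1$. The chain rule in $G_t$ gives
\[
 \cL(t)=\ev\Bigl(\sum_{u\in R_t}\frac{\log(a_t(u)!)}{a_t(u)}-\log\per(G_t)\Bigr).
\]
Let $F(j):=\log(j!\,\e^j/j^j)$. This function is increasing and $1$-Lipschitz, with $F(0)=0$ and $F(j)\le1+\log(1+j)$. Call a block \emph{isolated} if none of its boundary edges is in $G_t$. Applying Theorem~\ref{thm:vdw} to each isolated block and to the rest of $G_t$, we get
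\[
 \log\per(G_t)\ge\sum_{u\in R_t}(\ent(p_{t,u})-1)+\sum_{C_i\text{ isolated}}F(|R_t\cap C_i|).
\]
Also, $\ev\sum_{u\in R_t}F(a_t(u))/a_t(u)=k\,\ev F(\mathrm{Bin}(d,t))$. By \eqref{eq:boundary} and Lemma~\ref{lem:blocks}(a), the sum over isolated blocks has mean at least $m\,\ev F(\mathrm{Bin}(d,t))-\cO(kd^{-0.05})$. Therefore $\cL(s_1/d)\le\cL(t)\le\Delta/\log s_1+\cO(\varepsilon k\log s_1+kd^{-0.05})$.
\end{proof}

\begin{proposition}\label{prop:cycles}
With the sum taken over the vertices that have a loop,
\[
 \ev\cyc(\sigma)\le kH_d-\Gamma+\sum_u\Bigl(\pr(\sigma(u)=u)-\frac1d\Bigr)+\cO(\Xi(\log d)^{-1/200}).
\]
\end{proposition}

\begin{proof}
The edge out of $u$ closes a cycle exactly when $\sigma(u)=\pi(u)$, and so
\[
 \ev\cyc(\sigma)=kH_d-\Gamma+\ev\sum_u(p_u-q_u)(\pi(u)).
\]
We have $\pi(u)=u$ exactly when $u\in\sigma(R_{\tau_u})$. By \eqref{eq:basic}, these terms contribute at most the sum in the statement plus $\gamma k$. We split the other terms into three groups, using $s_0:=(\log d)^{1/4}$.

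Each term with $\tau_u\le s_0/d$ is at most $\sqrt{\ell_u}$. By Cauchy--Schwarz and Lemma~\ref{lem:late}, these contribute at most $\sqrt{ks_0\cL(s_0/d)}=\cO(\Xi(\log d)^{-1/8})$.

Next consider times with $s>s_0$ and paths that are not predictable. Given $G_t$, their mean contribution at $u$ is at most
\[
 s^{-0.95}\sum_v(p_{t,u}(v)-q_{t,u}(v))_+\le s^{-0.95}\sqrt{\ell_u}\le s^{-0.4}\ell_u+s^{-1.5}.
\]
In total this gives $\cO(s_0^{-0.4}(\Delta+k))$.

For predictable paths with $s>s_0$, we use \eqref{eq:gibbs} to get $p_u(\pi(u))\le s^{0.01}/a(u)+100\ell_u/\log s$. The second terms contribute at most $\cL(s_1/d)+100\Delta/\log s_1$. By Lemma~\ref{lem:predictable}, the first contribute
\[
 \int_{s_0}^ds^{0.01}\,\cO\Bigl(\frac{\Delta+ks^{0.97}}s+ks\e^{-s/10}\Bigr)\frac{\mathrm ds}s=\cO(s_0^{-0.02}\Xi).\qedhere
\]
\end{proof}

Let $\rho:=(\log\log d)^{-2}$ and $\lambda_0:=\rho^2\log d$. Let $U$ be the set of vertices that lie in more than $\rho d$ pairs of $E^*$. It contains all vertices outside the blocks, and by Lemma~\ref{lem:blocks}(c),
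\begin{equation}\label{eq:U}
 \lambda_0|U|/d=\cO(\rho(k+\Gamma)).
\end{equation}

\begin{lemma}\label{lem:loops}
The sum in Proposition~\ref{prop:cycles} is at most $\ev\fix(U)+\cO(\rho\Xi)$. Also, $\ev\fix(U)=\cO(\Xi/\log\log d)$.
\end{lemma}

\begin{proof}
Suppose that $u\in C_i\setminus U$, $\sigma(u)=u$, and $X_i\le\rho d$. At least $(1-3\rho)d$ vertices $x\in N^-(u)$ have $\sigma(x)\in N^+(u)$. Exchanging the images of $x$ and $u$ gives a cycle-factor that determines both $x$ and $\sigma$. Hence $\pr(\sigma(u)=u,\ X_i\le\rho d)\le1/((1-3\rho)d)$.

The union of the blocks with $X_i>\rho d$ has expected size $\cO(kd^{0.9}/\rho)$ and entropy $\cO(k)$. Conditioning on it and applying Lemma~\ref{lem:rare} with $\lambda=d^{0.05}$, we see that it contains $\cO(\Xi/\log d)$ fixed points on average. This proves the first claim. The second follows from \eqref{eq:U} and Lemma~\ref{lem:rare} with $\lambda=\lambda_0$.
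\end{proof}

Since $\kappa=o(\log\log d)$, we have shown that
\begin{equation}\label{eq:rough}
 \ev\cyc(\sigma)\le kH_d-\Gamma/2+\cO(k/\log\log d).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:loopless} and~\ref{thm:stability}]
Suppose that $G$ has no loops. Given $\sigma$ and $a(u)$, the event $\pi(u)=u$ says that $\sigma^{-1}(u)$ has a smaller label than $u$, and it has probability $a(u)/(d+1)$. So $\Gamma\ge n/(d+1)$, and Theorem~\ref{thm:loopless} follows from Proposition~\ref{prop:cycles}. In Theorem~\ref{thm:stability}, \eqref{eq:rough} gives $\Gamma=\cO(xk)$. Now use Lemma~\ref{lem:blocks}(c), making each vertex outside the blocks a clique of its own.
\end{proof}

\section{Expected number of fixed points}\label{sec:fixed}

The upper bound in Theorem~\ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:sharp}
If $k\ge d$ and $\Gamma=\cO(k/\log\log d)$, then $\ev\fix(U)\le(1/\e+o(1))k/\log\log d$.
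\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Taking disjoint copies of $G$, we may assume that $k\ge d$. We may also assume that $\ev\cyc(\sigma)\ge kH_d$, so that $\Gamma=\cO(k/\log\log d)$ by \eqref{eq:rough}. Now combine Proposition~\ref{prop:cycles}, Lemma~\ref{lem:loops}, and Proposition~\ref{prop:sharp}.
\end{proof}

To prove Proposition~\ref{prop:sharp}, we show that almost every block is, up to a few vertices, a union of cycles of $\sigma$. We then count cycle-factors that use the edges between these sets at a small rate $\eta/d$. This gains about $\eta\log\log d$ in entropy for each fixed point in $U$ and costs at most about $\eta/\e$ for each block. Since $\sigma$ maximises entropy, the gain cannot exceed the cost. The main difficulty is that some vertices can choose which block to join, and the new cycle-factors need not remember that choice.

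For the rest of the section, assume the hypotheses of Proposition~\ref{prop:sharp}. Then $\kappa\Gamma=o(k)$, $\Delta=\cO(k)$, and $\varepsilon\log d=o(1)$. Fix a constant $0<\eta<10^{-3}$, and let $\delta=\delta(d)$ tend to $0$ sufficiently slowly.

\subsection{Sealed blocks}

A block is a \emph{candidate} if $c_i\le\delta^{-1/2}$ and $|C_i|\le(1+\rho/4)d$. By Proposition~\ref{prop:deficiency} and Lemma~\ref{lem:blocks}(c), all but $o(k)$ blocks are candidates. The \emph{core} $K_i$ of a candidate consists of its vertices that lie on at most $\delta^2d$ boundary edges of $C_i$. Thus $|C_i\setminus K_i|\le\delta^{-3}$ and $\partial(K_i)\le2\delta^{-3}$. For a vertex $v$, put
\[
 \alpha_i(v):=A(K_i,v),\qquad\beta_i(v):=A(v,K_i),\qquad J(v):=\{i:v\notin K_i,\ \alpha_i(v)\ge\delta,\ \beta_i(v)\ge\delta\}.
\]
Then $\sum_v|J(v)|=\cO(k\delta^{-4})$, and the set $Z^*:=\{v:J(v)\neq\emptyset\}$ avoids all cores. A candidate $C_i$ is \emph{sealed} if every $v\in\sigma(K_i)\setminus K_i$ satisfies $i\in J(v)$ and $\sigma(v)\in K_i$.

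\begin{lemma}\label{lem:sealed}
The expected number of blocks that are not sealed is $o(k)$.
\end{lemma}

\begin{proof}
Let $L:=\lceil\sqrt{\log d}\rceil$. For a candidate $C_i$, the boundary edges of $K_i$ cut the cycles that contain them into \emph{runs} of vertices, alternately inside and outside $K_i$. We view a run as an edge set that includes its two boundary edges.

First consider runs consisting of one vertex $v$ with $i\notin J(v)$. For $v\in K_i$, the possible runs have total weight $\cO(\delta^2c_i+\delta^{-6}/d)$ in the sense of Lemma~\ref{lem:rare}. For $v\notin K_i$, the weight is at most $\e^2\delta\sum_v(\alpha_i(v)+\beta_i(v))$. This is $\cO(\delta c_i)$, since any such $v$ in $C_i$ lies on at least $d/2$ boundary edges of $C_i$. The total weight over all candidates is thus $o(k)$. By Lemma~\ref{lem:rare}, the largest family of disjoint such runs in $\sigma$ has expected size $o(k)$.

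Next, as the entries of $A^j$ are at most $1/d$ for $j\ge1$, the possible runs with between $2$ and $L$ vertices have total weight $\cO(k\e^L\delta^{-6}/d)$. Lemma~\ref{lem:rare} with $\lambda=\sqrt d$ bounds the expected number of disjoint ones by $\cO(k/\log d)$. Among runs of $\sigma$ with at most $j$ vertices, each overlaps runs belonging to only $\cO(j)$ cores. So the expected number of candidates with a run of either kind is $o(k)$.

Any other unsealed candidate has an outside run followed by an inside run, both with more than $L$ vertices. Now use the notation of Lemma~\ref{lem:potential} for the family of cores, at time $t:=L^{-1/2}$. With probability $1-o(1)$, both runs have an unrevealed interior edge, and then $D_i(t)\ge1$. By \eqref{eq:X} we have $\sum_i\ev X_i=\cO(k\delta^{-3})$, so on average only $o(k)$ cores have $X_i(t)>0$ or $X_i>\sqrt d$. For the others, $D_i(t)\ge1$ implies $\Phi_i(t)\ge\log(4/3)$. Finally, Lemma~\ref{lem:potential} gives $\ev\sum_i\Phi_i(t)=\cO(\kappa\Gamma+k\log(1/\delta)/\log\kappa)=o(k)$.
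\end{proof}

From now on, the word \emph{core} and the sets $J(v)$ refer to sealed blocks only. Let $W$ be the set of vertices outside these cores, let $\alpha_0(v):=A(W,v)$ and $\beta_0(v):=A(v,W)$, and let $Z:=\{v:J(v)\ne\emptyset\}\subseteq Z^*$. A \emph{colouring} $\xi$ gives colour $i$ to the core $K_i$, and a colour in $J(v)\cup\{0\}$ to each $v\in W$. We write $S_i:=\xi^{-1}(i)$ and $\zeta(v):=A(S_0,v)$. The colouring of $\sigma$ is the one with $S_i=K_i\cup\sigma(K_i)$ for each sealed block. All its classes are invariant under $\sigma$.

We record a cheap approximation to $\zeta$. Sample $T\subseteq S_0\cap Z$ at rate $d^{-1/2}$. Then $\hat\zeta(v):=A(W\setminus Z,v)+\sqrt d\,A(T,v)$ has mean $\zeta(v)$ and variance at most $d^{-1/2}$. So we can choose $T$, by a fixed rule, such that both $T$ and $T':=\{v\in Z:|\hat\zeta(v)-\zeta(v)|>d^{-1/8}\}$ have size at most $3d^{-1/4}|Z|$. Put $\theta_v:=\alpha_0(v)$ on $T'$ and $\theta_v:=\min(\alpha_0(v),\hat\zeta(v)+d^{-1/8})$ on $Z\setminus T'$. Then
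\begin{equation}\label{eq:theta}
 \zeta(v)\le\theta_v\le\alpha_0(v)\quad\text{for }v\in Z,\qquad\sum_{v\in Z}(\theta_v-\zeta(v))=o(k).
\end{equation}
Let $Y$ consist of the set of sealed blocks together with $T$ and $T'$. It determines $\theta$, and $\ent(Y)=o(k)$ by Lemma~\ref{lem:sealed}.

\subsection{Sharing cycle-factors among colourings}

Fix the value of $Y$. For every colouring $\xi$, each $v\in Z$ assigns factors to itself and to its edges as follows, where all $\alpha_j$ and $\beta_j$ are evaluated at $v$.

If $\xi(v)=i\neq0$, then $v$ gets the factor $1-\eta\theta_v$, and its edges get the factors
\[
\begin{array}{l|c|c}
 &\text{edge }(u,v)&\text{edge }(v,u)\\\hline
 u\in K_i&1&1\\
 u\in K_j,\ j\in J(v)\setminus\{i\}&\alpha_i\,(1-\beta_j/\alpha_j)_+&\beta_i\,(1-\alpha_j/\beta_j)_+\\
 \xi(u)=0&\eta\alpha_i&\beta_i\\
 \text{otherwise}&\alpha_i&\beta_i
\end{array}
\]
If $\xi(v)=0$, then $v$ gets the factor $1-\eta(1-\beta_0)$, and each edge $(u,v)$ with $\xi(u)\neq0$ gets the factor $\theta_v$. In addition, a factor $\eta$ goes to the edges from cores to $v$ if $\alpha_0\ge\beta_0$, and to the edges from $v$ to cores if $\alpha_0<\beta_0$.

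Let $\nu_\xi$ be the product of the vertex factors, and let $w^\xi_e$ be $1/d$ times the product of all factors assigned to $e$.

\begin{lemma}\label{lem:share}
We have $\sum_\xi\nu_\xi\per(w^\xi)\le\e^{o(k)}\per(A)$.
\end{lemma}

\begin{proof}
Fix any cycle-factor $\sigma'$, a vertex $v\in Z$ with predecessor $u$ and successor $u'$, and the colour of $u$. Let $f_i$ be the product of the factors that $v$ assigns to itself, to $(u,v)$, and to $(v,u')$ when it has colour $i$. It does not depend on the colour of $u'$. We claim that $f_0+f\le1$, where $f:=\sum_{i\in J(v)}f_i$.

\emph{Case 1: $\xi(u)=0$.} Here $f_0\le1-\eta(1-\beta_0)$. If $u'\in W$, then $f\le\eta(1-\beta_0)$. If $\alpha_0\ge\beta_0$, then $f\le\eta(1-\alpha_0)\le\eta(1-\beta_0)$. In the remaining situation, both $f_0$ and $f$ are at most $\eta$.

\emph{Case 2: $u\in W$ and $\xi(u)\ne0$.} Here $f_i\le\alpha_i$ for every $i$, including $i=0$.

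\emph{Case 3: $u\in K_j$.} Let $g_i:=f_i/(1-\eta\theta_v)$ for $i\in J(v)$. We first check that $\sum g_i\le1$. If $j\notin J(v)$, then $g_i\le\alpha_i$ for all $i$. If $j\in J(v)$ and either $\beta_j\ge\alpha_j$ or $u'\in K_j$, then $g_i=0$ for all $i\ne j$. Otherwise $g_j\le\beta_j<\alpha_j$, and again $g_i\le\alpha_i$ for all $i$. So $f\le1-\eta\theta_v$. Now $f_0\le\eta\theta_v$ unless $u'\in W$ and $\alpha_0<\beta_0$, in which case $f_0\le\alpha_0<\beta_0$ and $f\le1-\beta_0$. This proves the claim.

Sum over the colours backwards along each cycle of $\sigma'$. A cycle that meets $V\setminus Z$ contributes a factor of at most $1$. A cycle inside $Z$ contributes at most $2$, as we see by first fixing whether one of its vertices has colour $0$. So the sum in the lemma is at most $\per(A)\,\ev2^N$, where $N$ counts the cycles of a uniform cycle-factor inside $Z^*$. At most $|Z^*|/L=o(k)$ of these are longer than $L=\lceil\sqrt{\log d}\rceil$. The possible shorter ones have weight $\cO(\e^L|Z^*|/d)=o(k)$, so Lemma~\ref{lem:rare} finishes the proof.
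\end{proof}

\subsection{Rerouting}

Now fix the values of $Y$ and of the colouring $\xi$ of $\sigma$. For an edge $e$ inside $S_0$, let $P_e$ be the conditional probability that $e\in\sigma$, and put $x_e:=(1-\eta)P_e+\eta/d$. For an edge $e$ whose ends have different colours, put $x_e:=\eta/d$, multiplied by the term $(\cdot)_+$ from the table if one occurs among the factors of $e$.

The numbers $x_e$ sum to $1$ into and out of each vertex of $S_0$. For $v\in S_i\cap Z$ with $i\ne0$ and for $j\in J(v)\setminus\{i\}$, the terms $(\cdot)_+$ remove the same amount $\eta\min(\alpha_j,\beta_j)$ in both directions between $S_i$ and $S_j$. So the sum $x_i$ of $x_e$ over the edges leaving $S_i$ equals the sum over the edges entering it. In particular, $x_0=\eta\,\partial(S_0)\le\sum_{i\ne0}x_i$.

For $i\neq0$, let $A_i$ be the restriction of $A$ to $S_i$, with the entries in $(S_i\setminus K_i)^2$ set to zero. For a boundary edge $e$ of $S_i$, let $b_{i,e}$ be $\alpha_i(v)$ if $e$ enters $S_i$ at $v\notin K_i$, let it be $\beta_i(v)$ if $e$ leaves $S_i$ at $v\notin K_i$, and let it be $1$ otherwise. The next lemma produces the constant $1/\e$.

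\begin{lemma}\label{lem:cost}
For $i\ne0$, with weights $w^\xi$ and the sum taken over the boundary edges of $S_i$,
\[
 \log\capa(S_i)\ge\log\per(A_i)-\sum_ex_e\log(b_{i,e}x_e)+x_i\log(\e\eta)+3\eta x_i-\frac\eta\e-21\eta^2.
\]
\end{lemma}

\begin{proof}
We have $w^\xi\ge A_i$ inside $S_i$, and both $|S_i\setminus K_i|$ and $x:=x_i$ are $\cO(\delta^{-4})$. The case $x=0$ is clear. Write $\alpha(v):=\alpha_i(v)$ and $\beta(v):=\beta_i(v)$ outside $K_i$, and $\alpha=\beta=1$ on $K_i$. We claim that if $\cO(\delta^{-4})$ rows and equally many columns have been deleted from $A_i$, then deleting a further row $u$ and column $v$ multiplies the permanent by at least $(1-o(1))/(\beta(u)\alpha(v))$.

In a bipartite graph with $N$ vertices on each side, the exchange from Lemma~\ref{lem:loops} shows that an edge $yz$ lies in a uniform perfect matching with probability at most $1/(\deg y+\deg z-N)$, provided the denominator is positive. In our graph, this is at most $2/(\delta d)$ for every edge and $(1+o(1))/d$ for edges within the core. Both bounds persist after deleting one more row and column. All but $\cO(\rho d^2)$ pairs of a row and a column are edges within the core. So a proportion $1-o(1)$ of the perfect matchings contain edges $uz$ and $yv$, other than $uv$, such that $yz$ is an edge within the core. Replacing these two edges by $yz$ gives a perfect matching of the graph without $u$ and $v$. For each of the at most $\alpha(v)\beta(u)d^2$ choices of $yz$, a proportion at most $(1+o(1))/d$ of those matchings contain $yz$. Since the entries of $A_i$ are $1/d$, the claim follows.

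Let $j:=\lceil x\rceil$. For $v\in S_i$, let $z_v^+$ and $z_v^-$ be the sums of $z_e/b_{i,e}$ over the boundary edges out of and into $v$. Keeping only $S_i$-factors with $0$ or $j$ leaving edges, the numerator in $\capa(S_i)$ is at least
\[
 \per(A_i)(1+B),\qquad B:=(1-o(1))^je_j(z^+)e_j(z^-).
\]
Define $g$ by $\log\capa(S_i)=\log\per(A_i)-\sum_e x_e\log(b_{i,e}x_e)+g$.

If $x\le1$, then AM--GM gives $e_1(z^\pm)\ge\prod_e(xz_e/(b_{i,e}x_e))^{x_e/x}$, with the product over the leaving or the entering edges, and $1+B\ge B^x/(x^x(1-x)^{1-x})$. Hence $g\ge x\log x+x-x^2-\eta x$, and so
\[
 g-x\log(\e\eta)-3\eta x\ge x\bigl(\log(x/\eta)-x-4\eta\bigr).
\]
This is non-negative for $x\ge3\eta$. For $x<3\eta$ it is at least $-\eta/\e-21\eta^2$, because $x\log(x/\eta)\ge-\eta/\e$.

If $x>1$, apply \eqref{eq:elementary} to $z^+$ and $z^-$, where $p_v\le2\eta$ is $j/x$ times the sum of $x_e$ over the relevant edges at $v$. Then AM--GM and $1+B\ge B^{x/j}$ give $g\ge-2x+2x\log(x/j)-o(x)\ge-4x$. This exceeds $x\log(\e\eta)+3\eta x$.
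\end{proof}

It remains to treat $S_0$. Partition it into the non-empty sets $C_i\cap S_0$ for the unsealed blocks, and one set containing the remaining vertices, if there are any. Let $\mathcal G$ be the sum of $\log(\sqrt{|S|}/(3+3x(S)))$ over these parts $S$. Write $\mathcal K(P):=\sum P_e\log(dP_e)$ and $\mathcal K(x):=\sum x_e\log(dx_e)$, with both sums over the edges inside $S_0$. Let $\ent_0$ be the entropy of $\sigma|_{S_0}$ given the fixed values of $Y$ and $\xi$.

\begin{lemma}\label{lem:rest}
Averaging over $Y$ and $\xi$, we have $\ev(\ent_0-|S_0|\log d)\le\ev(\mathcal G-|S_0|-\mathcal K(P))+o(k)$.
\end{lemma}

\begin{proof}
Let $\Delta_0:=(|S_0|/d)\log(d!)-\ent_0$. By Br\`egman's inequality outside $S_0$, we have $\ev\Delta_0\le\Delta+\ent(Y,\xi)=\cO(k\delta^{-4})$. Take $\sigma|_{S_0}$ with its conditional law, extend it by a fixed cycle-factor of $G-S_0$, and reveal the result as in Section~\ref{sec:reveal}. Then $\Delta_0=\sum_{u\in S_0}\ev\ell_u$. Put $r_e:=dP_e$ for all edges starting in $S_0$, with $P_e=0$ if $e$ leaves $S_0$. Convexity and \eqref{eq:basic} give
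\[
 \Delta_0\ge\mathcal K(P)-\frac1d\sum_er_e\log(1+\gamma(r_e-1))\ge\mathcal K(P)-\frac1d\sum_e(r_e-1)\log(1+\gamma(r_e-1)),
\]
where the second step uses that the $r_e$ have average $1$. Treating $r\le\sqrt d$ and $\sqrt d<r\le d$ separately, we find that
\[
 (r-1)\log(1+\gamma(r-1))=\cO\Bigl(\frac{\log\log d}{\log d}\Bigr)(r\log r-r+1).
\]
Thus $\Delta_0\ge(1-\cO(\log\log d/\log d))\mathcal K(P)$, and so $\ev\Delta_0\ge\ev\mathcal K(P)-o(k)$. As $d!\le\e\sqrt d\,(d/\e)^d$, it remains to prove that $\ev((|S_0|/d)\log(\e\sqrt d)-\mathcal G)\le o(k)$.

If $m'$ blocks are unsealed, then $|S_0|/d\le m'+\cO(\varepsilon k)$ by Lemma~\ref{lem:blocks}, and $\varepsilon k\log d=o(k)$. Let $\bar X_i:=\ev(X_i\mid Y,\xi)$, where $X_i$ refers to the block $C_i$. For an unsealed block, $|C_i\setminus S_0|\le\bar X_i$ and $x(C_i\cap S_0)\le c_i+2\bar X_i$. So it contributes at least $\log(\e\sqrt d)-\cO(\log(2+c_i+\bar X_i))$ to $\mathcal G$, even if $C_i\cap S_0$ is empty. The last part contributes at least $-\log(3+3n)=-o(k)$, as $k\ge d$. Finally, with $I$ from Proposition~\ref{prop:deficiency},
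\[
 \log(2+c_i+\bar X_i)=\cO\Bigl(1+\ind_{i\notin I}\log(1+c_i)+\ind_{i\in I}\sqrt{c_i}+\sqrt{(\bar X_i-10c_i)_+}\Bigr).
\]
The expected sum of this over the unsealed blocks is $o(k)$, by that proposition, Lemma~\ref{lem:sealed}, and Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $U'$ be obtained from $U$ by removing $Z^*$ and all candidates, so that always $U'\subseteq S_0\setminus Z$. A vertex of $U$ in a candidate lies on at least $\rho d/4$ of its boundary edges, and hence $|U\setminus U'|\le k\log d$. Lemma~\ref{lem:rare} with $\lambda=\sqrt d$ gives $\ev\fix(U\setminus U')=\cO(k/\log d)$.

Fix $Y$ and $\xi$. Apply Lemma~\ref{lem:glue} to $w^\xi$, using the classes $S_i$ for $i\ne0$ and the parts of $S_0$. Bound the former by Lemma~\ref{lem:cost}, and the latter by Lemma~\ref{lem:part} and \eqref{eq:additive}. For an edge $e$ between two colour classes, $w_e^\xi$ is the product of $x_e/\eta$, the numbers $b_{i,e}$ at its ends of non-zero colour, and a number $\vartheta_e$ that collects its factors $\eta$ and $\theta_v$. So the terms belonging to $e$, apart from those in $x_0$ and the $x_i$, add up to $x_e(\log\vartheta_e-\log(\e\eta))$. As these $x_e$ sum to $x_0+\sum_{i\neq0}x_i$, we obtain
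\begin{equation}\label{eq:lower}
\begin{split}
 \log\per(w^\xi)\ge{}&\sum_{i\neq0}\log\per(A_i)+\mathcal G-|S_0|-\mathcal K(x)\\
 &-x_0\log\eta+\sum_ex_e\log\vartheta_e+3\eta x_0-m(\eta/\e+21\eta^2).
\end{split}
\end{equation}

Counting the edges from $S_0$ to $Z\setminus S_0$ and from $Z\cap S_0$ to the cores shows that
\[
 \eta\sum_{v\in Z\setminus S_0}\zeta(v)+\eta\sum_{v\in Z\cap S_0}(1-\beta_0(v))\le x_0.
\]
At $v\in Z\cap S_0$, the factor $\eta$ was assigned to $d\min(1-\alpha_0,1-\beta_0)$ edges. So the edges with a factor $\eta$ have total value $\sum x_e\le x_0$. By \eqref{eq:theta}, it follows that
\begin{align}
 -x_0\log\eta+\sum_ex_e\log\vartheta_e&\ge\eta\sum_{v\in Z\cap S_0}(1-\zeta(v))\log\zeta(v),\label{eq:penalty}\\
 \log\nu_\xi&\ge-(1+\eta)x_0-o(k).\label{eq:nu}
\end{align}

These losses are repaid by the change in $\mathcal K$. The function $\psi(r):=(r-1)\log((1-\eta)r+\eta)$ is non-negative and convex. By the convexity of $r\log r$, and since $\sum(P_e-1/d)=\partial(S_0)$ over the edges inside $S_0$,
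\[
 \mathcal K(P)-\mathcal K(x)\ge x_0+\frac\eta d\sum_{e\text{ inside }S_0}\psi(dP_e).
\]
By Jensen's inequality, the edges into a vertex $v\in Z\cap S_0$ contribute at least $\eta\zeta\psi(1/\zeta)\ge\eta(1-\zeta)(\log(1/\zeta)-2\eta)$ to the last term, where $\zeta=\zeta(v)>0$. Note that $\eta\sum_{v\in Z\cap S_0}(1-\zeta(v))\le x_0$. A vertex $v\in U'$ contributes at least $\eta(P_{vv}-\lambda_0/d)\log(\lambda_0/2)$, where $P_{vv}=0$ if $v$ has no loop. Adding this to \eqref{eq:lower}, \eqref{eq:penalty}, and \eqref{eq:nu}, all terms involving $x_0$ and $\zeta$ cancel, and we get
\begin{align*}
 \log(\nu_\xi\per(w^\xi))\ge{}&\sum_{i\neq0}\log\per(A_i)+\mathcal G-|S_0|-\mathcal K(P)\\
 &+\eta\log(\lambda_0/2)\sum_{v\in U'}(P_{vv}-\lambda_0/d)-m(\eta/\e+21\eta^2)-o(k).
\end{align*}

On the other hand, Lemma~\ref{lem:share} and Gibbs' inequality give
\[
 \ent(\xi\mid Y)+\ev\log(\nu_\xi\per(w^\xi))\le\log\per(A)+o(k).
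\]
Inside $S_i$ with $i\ne0$, the cycle-factor $\sigma$ uses only non-zero entries of $A_i$. So by the chain rule and Lemma~\ref{lem:rest},
\[
 \log\per(A)=\ent(\sigma)-n\log d\le\ent(\xi\mid Y)+\ev\Bigl(\sum_{i\ne0}\log\per(A_i)+\mathcal G-|S_0|-\mathcal K(P)\Bigr)+o(k).
\]
Combining the last three displays, using $m\le(1+o(1))k$, and dividing by $\eta$ yields
\[
 \log(\lambda_0/2)\,\bigl(\ev\fix(U')-\lambda_0|U|/d\bigr)\le(1/\e+21\eta+o(1))k.
\]
Here $\log(\lambda_0/2)=(1+o(1))\log\log d$, and $\lambda_0|U|/d=o(k/\log\log d)$ by \eqref{eq:U}. As $\eta$ was arbitrarily small, the proposition follows.
\end{proof}

\section{A graph with many cycles}\label{sec:construction}

Our construction starts from an unbalanced complete bipartite graph with loops on its larger side, as in an example in \cite{CDG} that forces one fixed point. We make the imbalance larger and restore regularity with long chains of cliques that a random cycle-factor rarely enters. Rewired cliques also appear in \cite{Gaj}, and Ab\'ert, Csikv\'ari, Frenkel, and Kun \cite{ACFK} showed that edge probabilities in regular bipartite graphs can be very far from $1/d$.

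\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $h$ be the largest integer with $h^2\le(d-2h)/\e$, and put
\[
 N:=\lceil\log d\log\log d\rceil,\qquad L:=\lceil\log N+3\log\log N\rceil.
\]
Choose an integer $q=(\e+o(1))N$ such that $\ell:=Nd-qh^2$ lies in $[d/2,d]$. Take sets $B$ and $B'$ of sizes $d$ and $d-N$, joined completely in both directions. Add $q$ \emph{chains}, each consisting of $L$ \emph{boxes}. A box is a complete directed graph with loops on $d$ vertices. It has disjoint sets of $h$ \emph{exits} and $h$ \emph{entrances}, and the edges from its exits to its entrances are deleted. Join all exits of each box to all entrances of the next box in its chain.

The first box of each chain now lacks $h^2$ incoming edges. List these $qh^2$ edges chain by chain, and assign their tails to the vertices of $B$ in cyclic order. In the same way, assign heads in $B$ to the outgoing edges missing from the last boxes. Since $h^2\le d$, no parallel edges arise. Exactly $\ell$ vertices of $B$ receive $N-1$ edges in each direction, and the others receive $N$. Adding a loop at these $\ell$ vertices makes the graph $d$-regular, and
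\[
 qL\le k\le qL+2,\qquad qL=(\e+o(1))N\log\log d.
\]

In a cycle-factor, each of the $L+1$ links of a chain carries the same number $j$ of edges. If $J$ is the sum of these numbers over all chains, then exactly $N-J$ loops in $B$ are used. Once these loops and the edges in the links are chosen, there are $(d-N)!^2$ choices between $B$ and $B'$. A box in a chain carrying $j$ edges can be completed in $(d-h)!^2/(d-2h+j)!$ ways, which is at most $(d-2h)^{-j}$ times the number for $j=0$. Each link allows at most $h^{2j}/j!$ choices. So, relative to $j=0$, the chain has weight at most $(h^2\e^{-L})^j/j!$. Also, $\binom\ell{N-J}\le\binom\ell N(N/(\ell-N))^J$ and $h^2\le\ell-N$. Hence
\[
 \pr(J=j)\le x^j/j!,\qquad\text{where }x:=qN\e^{-L}=\cO(N/\log^3N).
\]
It follows that $\ev J\le\log\ev\,\e^J\le\e x=o(N/L)$.

Fix a box, and condition on the images of all vertices except its $d-h$ non-exits. The known edges form some cycles and $d-h$ paths, and these paths are joined according to a uniformly random permutation. This creates $H_{d-h}$ cycles on average, of which at most $j$ leave the box. Therefore
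\[
 \ev\cyc(\sigma)\ge N+qLH_{d-h}-(L+1)\ev J\ge kH_d+(1-o(1))N,
\]
because $H_d-H_{d-h}=\cO(d^{-1/2})$ and $H_d=o(N)$. As $N/k=(1/\e+o(1))/\log\log d$, this is the required bound. For a sufficiently large multiple $n$ of $d$, take as many batches of $d$ disjoint copies as fit, and fill up with complete directed graphs on $d$ vertices with loops.
\end{proof}

\section{Open problems}\label{sec:open}

We have not optimised the error term in Theorem~\ref{thm:loopless}, and our construction says nothing about it.

\begin{problem}
How large can $(d/n)\,\ev\cyc(\sigma)-(H_d-1)$ be for directed $d$-regular graphs without loops, and how large for undirected $d$-regular graphs?
\end{problem}

For graphs that are far from unions of cliques, Lemma~\ref{lem:walk} suggests that the number of cycles is governed by the return probabilities of the random walk.

\begin{problem}
Does every directed $d$-regular graph satisfy $\ev\cyc(\sigma)=\sum_{j=1}^d\operatorname{tr}(A^j)/j+\cO(n/d)$?
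\end{problem}

\end{document}
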